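\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\B}{\mathrel{\mathcal{B}}}
\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\D}{\mathrel{\mathcal{D}}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\subt}{\preccurlyeq}
\newcommand{\bsub}{\le_{\mathsf{b}}}
\newcommand{\mleq}{\le_{\mathcal{B}}}
\newcommand{\cmpl}{\dashv_{\mathcal{B}}}
\newcommand{\pleq}[1][\mathcal{B}]{\sqsubseteq^{#1}}
\newcommand{\red}{\longrightarrow_{\mathcal{B}}}
\newcommand{\ar}[1]{\xrightarrow{\,#1\,}}
\newcommand{\Par}{\parallel}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\e}{\mathsf{end}}
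\newcommand{\inp}{\mathord{?}}
\newcommand{\out}{\mathord{!}}
\newcommand{\unf}{\mathsf{unfold}}
\newcommand{\pol}{\mathsf{pol}}
\newcommand{\msg}{\mathsf{msg}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\dual}{\mathsf{dual}}

\title{A short proof that higher-order contracts\\ model session types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subtyping on recursive higher-order session types is defined syntactically.
Bernardi and Hennessy proved that it coincides with a behavioural preorder,
which compares two contracts by the sets of peers they comply with.
We give a short, self-contained proof of their theorem, for the same language
and the same semantics. Compliance and subtyping are instances of one notion
of simulation and differ only in a sign, so comparing them reduces to
composing relations. The existence of a compliant peer for every contract,
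which takes the largest part of the original proof, follows from a relation
generated by one rule and checked in two cases.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the full-abstraction theorem of Bernardi
and Hennessy \cite{BH16a}, which explains the subtyping of Gay and Hole
\cite{GH05} through the behaviour of contracts. No restriction is placed on
types. In particular, recursion variables may occur inside messages, as in
$\mu X.\out[X]\e$.

\paragraph{Types and contracts:}
A session type \cite{HVK98} prescribes what is sent and received at one end
of a channel. A translation $\M$ reads it as a small process, called a
contract. Two contracts comply if their interaction can stop only when both
have finished. Since a message may itself be a contract, interaction depends
on a relation $\B$ that says which transmitted contracts a receiver accepts.
Each $\B$ therefore gives a compliance relation $\cmpl$ and a preorder
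$\pleq$, where $\sigma_1\pleq\sigma_2$ means that every peer complying with
$\sigma_1$ complies with $\sigma_2$. The theorem states that there is a
largest preorder $\sqsubseteq$ solving the equation ${\B}={\pleq}$, and that
\[
  S\subt T \quad\text{if and only if}\quad \M(S)\sqsubseteq\M(T),
\]
where $\subt$ is subtyping.

\paragraph{The original proof:}
The argument of \cite{BH16a} has three parts. The first characterises $\pleq$
syntactically, by case analyses on transitions and on the shape of contracts,
with a testing peer built for each shape. The second obtains $\sqsubseteq$ in
the complete lattice of preorders, and identifies it using a lemma on nested
fixed points. The third and longest supplies the peers needed by the first.
The usual dual, which exchanges inputs and outputs, fails when a recursion
variable occurs in a message. So the usual dual is first proved correct for
contracts whose messages are closed, through lemmas commuting it with
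substitution and unfolding. Then every contract is transformed into one with
closed messages, a further substitution lemma shows that the two are strongly
bisimilar, and bisimilarity is shown to preserve compliance.

\paragraph{The present proof:}
We keep this division and replace the argument in each part.
\begin{enumerate}
\item We define one kind of simulation. It is \emph{positive} if related
  contracts communicate in the same direction, and \emph{negative} if they
  communicate in opposite directions. Compliance is the largest negative
  simulation. Composing it with a positive simulation keeps its sign, and
  composing it with a duality changes its sign. These two facts show that
  $\pleq$ is the largest positive simulation.
\item We apply this characterisation to the reflexive and transitive closure
  of subtyping. One cycle of inclusions shows both that subtyping is a
  preorder and that it solves the equation. The lattice of preorders and the
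  nested fixed points are not needed.
\item We relate a term to its dual \emph{under any two related environments}.
  This relation is closed under unfolding by its construction. So there is
  nothing to prove about commuting duality with substitution, and no need for
  a special class of contracts or for bisimilarity.
\end{enumerate}
Two ingredients are borrowed. Using the dual as the single decisive test is an
idea of Barbanera and de'Liguoro \cite{BdL10,BdL15}. The dual term is that of
\cite{BH16a}, in the one-pass form given by Gay, Thiemann and Vasconcelos
\cite{GTV20}. We assume no result from any of these papers.

\paragraph{Paper structure:}
Section~\ref{sec:types} fixes the types and their subtyping.
Section~\ref{sec:contracts} defines contracts and characterises $\cmpl$ and
$\pleq$, and Section~\ref{sec:model} deduces full abstraction. The duality
used in Section~\ref{sec:contracts} is built in
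Section~\ref{sec:complements}, which depends on no earlier result.
Section~\ref{sec:conclusion} compares the proof with the literature, and
Appendix~\ref{app:defs} records the conventions on recursion.

\section{Session types}\label{sec:types}

Fix a set of labels, ranged over by $l$, and a set of base types, ranged over
by $b$ and equipped with a preorder $\bsub$. Type terms and message types are
given by
\begin{align*}
  S,T &::= \e \;\mid\; \inp[U]S \;\mid\; \out[U]S
      \;\mid\; \&\langle l:S_l\rangle_{l\in L}
      \;\mid\; \oplus\langle l:S_l\rangle_{l\in L}
      \;\mid\; \mu X.S \;\mid\; X\\
  U,V &::= b \;\mid\; S
\end{align*}
where $L$ is a finite, non-empty set of labels. A \emph{session type} is a
closed and guarded type term. We write $\unf(S)$ for the result of unfolding
the leading recursions of $S$ until another constructor appears; see
Appendix~\ref{app:defs}.

Given a relation $\R$ on session types, let $U\le_{\mathcal R}V$ mean that $U$
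and $V$ are either base types with $U\bsub V$ or session types with $U\R V$.

\begin{defi}[Subtyping]\label{def:subtyping}
A relation $\R$ on session types is a \emph{type simulation} if $S\R T$
implies all of the following.
\begin{enumerate}[label=(\roman*)]
\item If $\unf(S)=\e$, then $\unf(T)=\e$.
\item If $\unf(S)=\inp[U]S'$, then $\unf(T)=\inp[V]T'$ with
  $U\le_{\mathcal R}V$ and $S'\R T'$.
\item If $\unf(S)=\out[U]S'$, then $\unf(T)=\out[V]T'$ with
  $V\le_{\mathcal R}U$ and $S'\R T'$.
\item If $\unf(S)=\&\langle l:S_l\rangle_{l\in K}$, then
  $\unf(T)=\&\langle l:T_l\rangle_{l\in L}$ with $K\subseteq L$ and
  $S_l\R T_l$ for all $l\in K$.
\item If $\unf(S)=\oplus\langle l:S_l\rangle_{l\in K}$, then
  $\unf(T)=\oplus\langle l:T_l\rangle_{l\in L}$ with $L\subseteq K$ and
  $S_l\R T_l$ for all $l\in L$.
\end{enumerate}
The union of all type simulations is again one. It is called \emph{subtyping}
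and written $\subt$.
\end{defi}

\section{Higher-order contracts}\label{sec:contracts}

We first present the contracts of \cite{BH16a} and their semantics, in a
notation that treats all forms of communication alike. We then describe
compliance and the subcontract preorders by simulations.

\subsection{Contracts and compliance}

Contract terms and messages are given by
\[
  \theta ::= x \;\mid\; \mu x.\theta \;\mid\;
             p\langle m_i.\theta_i\rangle_{i\in I}
  \qquad\qquad
  m,n ::= l \;\mid\; b \;\mid\; \theta .
\]
A term of the third form is a \emph{node}, and $p\in\{0,\inp,\out\}$ is its
\emph{polarity}. The only node of polarity $0$ has $I=\emptyset$ and is
written $\Unit$. Every other node is of one of two kinds:
\begin{itemize}
\item a \emph{prefix}, which has exactly one message, a base type or a term;
\item a \emph{sum}, whose messages are finitely many distinct labels, at least
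  one.
\end{itemize}
Thus the prefixes are the terms written $\inp b.\theta$, $\out b.\theta$,
$\inp(\theta').\theta$ and $\out(\theta').\theta$ in \cite{BH16a}, and the
sums are $\sum_i\inp l_i.\theta_i$ and $\bigoplus_i\out l_i.\theta_i$.
Opposite polarities are given by $\overline{\inp}=\out$,
$\overline{\out}=\inp$ and $\overline{0}=0$.

A \emph{contract} is a closed and guarded term, and $\rho,\sigma$ range over
contracts. The unfolding of a contract is a node. If
$\unf(\sigma)=p\langle m_i.\sigma_i\rangle_{i\in I}$, we put
\[
  \pol(\sigma)=p,\qquad
  \msg(\sigma)=\{\,m_i\mid i\in I\,\},\qquad
  \sigma/m_i=\sigma_i .
\]

Let $\B$ be a relation on contracts. We write $m\mleq n$, read ``$m$ is
accepted where $n$ is expected'', if $m$ and $n$ are the same label, or base
types with $m\bsub n$, or contracts with $m\B n$. The relation $\mleq$ grows
with $\B$, and it is a preorder on closed messages when $\B$ is a preorder.

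Figure~\ref{fig:semantics} gives the transitions of contracts and the
reductions of pairs of contracts. A contract is \emph{stable} if it has no
$\tau$-transition, and a pair is \emph{stuck} if it has no reduction. In
\cite{BH16a} success is signalled by an action $\checkmark$. Only $\Unit$ can
perform that action, so we refer to $\Unit$ directly.

\begin{figure}[t]
\hrulefill
\begin{gather*}
  \mu x.\theta\ar{\tau}\theta\{\mu x.\theta/x\}
  \qquad\qquad
  \out\langle m_i.\sigma_i\rangle_{i\in I}\ar{\tau}
  \out\langle m_k.\sigma_k\rangle\quad(k\in I,\ |I|>1)
  \\[.5em]
  \out\langle m.\sigma\rangle\ar{\out m}\sigma
  \qquad\qquad
  \inp\langle m_i.\sigma_i\rangle_{i\in I}\ar{\inp m_k}\sigma_k\quad(k\in I)
  \\[1em]
  \frac{\rho\ar{\tau}\rho'}{\rho\Par\sigma\red\rho'\Par\sigma}
  \qquad\qquad
  \frac{\rho\ar{\out m}\rho'\qquad\sigma\ar{\inp n}\sigma'\qquad m\mleq n}
       {\rho\Par\sigma\red\rho'\Par\sigma'}
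\end{gather*}
\caption{Transitions and reductions. The last two rules also apply with the
two sides of $\Par$ exchanged.}\label{fig:semantics}
\hrulefill
\end{figure}

\begin{defi}[$\B$-peer compliance]\label{def:compliance}
Let $\cmpl$ be the largest relation on contracts such that, whenever
$\rho\cmpl\sigma$,
\begin{enumerate}[label=(\roman*)]
\item if $\rho\Par\sigma$ is stuck, then $\rho=\sigma=\Unit$;
\item if $\rho\Par\sigma\red\rho'\Par\sigma'$, then $\rho'\cmpl\sigma'$.
\end{enumerate}
Equivalently, $\rho\cmpl\sigma$ when no stuck pair other than
$\Unit\Par\Unit$ is reachable from $\rho\Par\sigma$.
\end{defi}

\begin{defi}[$\B$-peer subcontract preorder]
We write $\sigma_1\pleq\sigma_2$ if
$\{\,\rho\mid\rho\cmpl\sigma_1\,\}\subseteq\{\,\rho\mid\rho\cmpl\sigma_2\,\}$.
\end{defi}

\noindent
Being defined by set inclusion, $\pleq$ is a preorder for every $\B$.

\subsection{Characterisation by simulations}

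\begin{defi}[Signed simulations]\label{def:simulation}
A relation $\R$ on contracts is a \emph{$\B$-simulation} if $\rho\R\sigma$
implies both of the following.
\begin{itemize}[leftmargin=3.5em]
\item[(in)] If $\pol(\sigma)=\inp$, then for each $m\in\msg(\rho)$ there is
  $n\in\msg(\sigma)$ with $m\mleq n$ and $\rho/m\R\sigma/n$.
\item[(out)] If $\pol(\sigma)=\out$, then for each $n\in\msg(\sigma)$ there is
  $m\in\msg(\rho)$ with $n\mleq m$ and $\rho/m\R\sigma/n$.
\end{itemize}
It is \emph{positive} if $\pol(\rho)=\pol(\sigma)$ whenever $\rho\R\sigma$,
and \emph{negative} if $\pol(\rho)=\overline{\pol(\sigma)}$ whenever
$\rho\R\sigma$.
\end{defi}

\noindent
The point of the definition is that (in) and (out) do not mention the polarity
of $\rho$. Note also that a $\B$-simulation is a $\mathcal B'$-simulation for
every $\mathcal B'\supseteq\mathcal B$.

\begin{exa}
Suppose $\mathsf{int}\bsub\mathsf{real}$. Together with $(\Unit,\Unit)$, the
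pair $(\inp\mathsf{int}.\Unit,\ \inp\mathsf{real}.\Unit)$ forms a positive
simulation, and the pair $(\out\mathsf{int}.\Unit,\ \inp\mathsf{real}.\Unit)$
forms a negative one. The first is an instance of subtyping and the second an
instance of compliance, and clause (in) makes the same check in both.
\end{exa}

The next lemma is the only place where we analyse reductions.

\begin{lem}\label{lem:compliance}
For every relation $\B$, the largest negative $\B$-simulation is $\cmpl$.
\end{lem}
\begin{proof}
Call a stable contract reachable from $\sigma$ by zero or more
$\tau$-transitions a \emph{commitment} of $\sigma$. If $\pol(\sigma)=\out$,
the commitments are the contracts $\out\langle m.(\sigma/m)\rangle$ for
$m\in\msg(\sigma)$. Otherwise the only one is $\unf(\sigma)$. A commitment of
$\rho\Par\sigma$ is a pair made of a commitment of $\rho$ and one of $\sigma$.
At least one exists, and each is reachable from $\rho\Par\sigma$. Only stable
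contracts can synchronise, so every reduction sequence from $\rho\Par\sigma$
to a stuck pair contains a commitment of $\rho\Par\sigma$.

A commitment of $\rho\Par\sigma$ reduces exactly when one side offers an
output $\out m$ and the other an input $\inp n$ with $m\mleq n$. The reduct is
then unique: if $m$ is a label then $n=m$, and otherwise the receiver is a
prefix and has no message but $n$. Comparing this with
Definition~\ref{def:simulation}, we see that $\R$ is a negative
$\B$-simulation if and only if, whenever $\rho\R\sigma$,
\begin{equation}\label{eq:commit}
  \text{each commitment of $\rho\Par\sigma$ is $\Unit\Par\Unit$ or reduces to
  a pair in $\R$.}
\end{equation}
Indeed, \eqref{eq:commit} fails if the polarities are not opposite. It holds
if both are $0$, it is clause (in) if $\rho$ sends and $\sigma$ receives, and
it is clause (out) if $\sigma$ sends and $\rho$ receives.

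The relation $\cmpl$ satisfies \eqref{eq:commit} by
Definition~\ref{def:compliance}. Conversely, let $\R$ satisfy
\eqref{eq:commit}. We show, by induction on its length, that a reduction
sequence from a pair in $\R$ to a stuck pair ends in $\Unit\Par\Unit$. The
sequence contains a commitment of its first pair. If that commitment is
$\Unit\Par\Unit$, the sequence ends there. If not, then by \eqref{eq:commit}
the sequence continues to the unique reduct, which lies in $\R$, and the
induction hypothesis applies. Hence ${\R}\subseteq{\cmpl}$.
\end{proof}

To pass between the two signs we need a relation that reverses polarities and
changes nothing else.

\begin{defi}[Exact duality]\label{def:duality}
A relation $\D$ on contracts is an \emph{exact duality} if $\sigma\D\rho$
implies that $\pol(\rho)=\overline{\pol(\sigma)}$, that
$\msg(\rho)=\msg(\sigma)$, and that $\sigma/m\D\rho/m$ for all
$m\in\msg(\sigma)$.
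\end{defi}

\noindent
This is the coinductive duality of \cite{GH05}, with messages required to be
identical rather than equivalent. The following theorem is proved in
Section~\ref{sec:complements}.

\begin{thm}\label{thm:duality}
There is an exact duality $\D$ such that for every contract $\sigma$ some
contract $\rho$ satisfies $\sigma\D\rho$.
\end{thm}

Below, $\mathcal R\seq\mathcal R'$ is the composition of $\mathcal R$ followed
by $\mathcal R'$.

\begin{thm}\label{thm:characterisation}
For every preorder $\B$, the largest positive $\B$-simulation is $\pleq$.
\end{thm}
\begin{proof}
Take $\D$ from Theorem~\ref{thm:duality}. We establish three facts.
\begin{enumerate}[label=(\alph*)]
\item \emph{Every positive $\B$-simulation $\R$ is contained in $\pleq$.}

  This says that ${\cmpl}\seq{\R}\subseteq{\cmpl}$, so by
  Lemma~\ref{lem:compliance} it is enough to show that ${\cmpl}\seq{\R}$ is a
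  negative $\B$-simulation. Let $\rho\cmpl\sigma_1\R\sigma_2$. Then $\sigma_1$
  and $\sigma_2$ have the same polarity, opposite to that of $\rho$. If it is
  $\inp$, start from any $m\in\msg(\rho)$ and apply (in) twice, from left to
  right, to get $m\mleq n_1\mleq n_2$. If it is $\out$, start from any
  $n_2\in\msg(\sigma_2)$ and apply (out) twice, from right to left, to get
  $n_2\mleq n_1\mleq m$. In both cases
  $\rho/m\cmpl\sigma_1/n_1\R\sigma_2/n_2$, and the transitivity of $\mleq$
  gives the required clause.

\item \emph{The preorder $\pleq$ is contained in ${\D}\seq{\cmpl}$.}

  Since $\mleq$ is reflexive, the converse of $\D$ is a negative
  $\B$-simulation: match each message with itself. Given
  $\sigma_1\pleq\sigma_2$, choose $\rho$ with $\sigma_1\D\rho$. Then
  $\rho\cmpl\sigma_1$ by Lemma~\ref{lem:compliance}, and hence
  $\rho\cmpl\sigma_2$.

\item \emph{The relation ${\D}\seq{\cmpl}$ is a positive $\B$-simulation.}

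  Let $\sigma_1\D\rho\cmpl\sigma_2$. By Lemma~\ref{lem:compliance}, the pair
  $(\rho,\sigma_2)$ has opposite polarities and satisfies (in) and (out) for
  $\cmpl$. So $\pol(\sigma_1)=\pol(\sigma_2)$. Moreover
  $\msg(\sigma_1)=\msg(\rho)$, and any messages $m,n$ matched for
  $(\rho,\sigma_2)$ serve for $(\sigma_1,\sigma_2)$ too, because
  $\sigma_1/m\D\rho/m\cmpl\sigma_2/n$.
\end{enumerate}
By (c) and (a), the inclusion in (b) is an equality. So $\pleq$ is a positive
$\B$-simulation by (c), and it is the largest by (a).
\end{proof}

\section{Modelling session types}\label{sec:model}

The translation $\M$ of \cite{BH16a} leaves base types unchanged and renames
the constructors:
\begin{align*}
  \M(\e)&=\Unit &
  \M(X)&=x,\qquad \M(\mu X.S)=\mu x.\M(S)\\
  \M(\inp[U]S)&=\inp\langle\M(U).\M(S)\rangle &
  \M(\&\langle l:S_l\rangle_{l\in L})&=\inp\langle l.\M(S_l)\rangle_{l\in L}\\
  \M(\out[U]S)&=\out\langle\M(U).\M(S)\rangle &
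  \M(\oplus\langle l:S_l\rangle_{l\in L})&=
     \out\langle l.\M(S_l)\rangle_{l\in L}.
\end{align*}
Being a renaming, it is a bijection from session types to contracts and it
commutes with unfolding. We apply it to relations pair by pair.

\begin{lem}\label{lem:translation}
Let $\R$ be a relation on session types and let ${\B}=\M({\R})$. Then $\R$ is
a type simulation if and only if $\B$ is a positive $\B$-simulation.
\end{lem}
\begin{proof}
Either condition implies that contracts related by $\B$ unfold to nodes of the
same polarity and the same kind. For a type simulation this is explicit. For a
positive simulation the polarities agree. If they are not $0$, then (in) or
(out) relates a message of one node to a message of the other, and $\mleq$
relates labels only to labels; so the nodes are both sums or both prefixes.
For such nodes, (in) is clause (ii) of Definition~\ref{def:subtyping} on
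prefixes and clause (iv) on sums. Likewise (out) is clause (iii) on prefixes
and clause (v) on sums.
\end{proof}

\begin{thm}[Full abstraction]\label{thm:main}
The map ${\B}\mapsto{\pleq}$ on preorders over contracts is monotone and has a
greatest fixed point $\sqsubseteq$. For all session types $S$ and $T$,
\[
  S\subt T\quad\text{if and only if}\quad\M(S)\sqsubseteq\M(T).
\]
\end{thm}
\begin{proof}
Monotonicity follows from Theorem~\ref{thm:characterisation}, since enlarging
$\B$ preserves simulations.

Let $\Sub=\M({\subt})$. We claim that every preorder $\B$ satisfies
\begin{equation}\label{eq:bound}
  {\B}\subseteq{\pleq}\quad\text{implies}\quad{\pleq}\subseteq\Sub .
\end{equation}
Indeed, $\pleq$ is a positive $\B$-simulation by
Theorem~\ref{thm:characterisation}. If ${\B}\subseteq{\pleq}$, it is also a
positive $\pleq$-simulation, and so by Lemma~\ref{lem:translation} it is the
image of a type simulation.

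Now take for $\B$ the reflexive and transitive closure of $\Sub$. By
Lemma~\ref{lem:translation}, $\Sub$ is a positive $\Sub$-simulation, hence a
positive $\B$-simulation, and Theorem~\ref{thm:characterisation} gives
$\Sub\subseteq{\pleq}$. As $\pleq$ is a preorder, it contains $\B$ as well.
With \eqref{eq:bound} we obtain
\[
  \Sub\;\subseteq\;{\B}\;\subseteq\;{\pleq}\;\subseteq\;\Sub .
\]
Thus $\Sub$ is a preorder and a fixed point. By \eqref{eq:bound} it contains
every fixed point. So $\sqsubseteq$ exists and equals $\Sub$, and the
equivalence follows because $\M$ is injective.
\end{proof}

\section{Complements of contracts}\label{sec:complements}

It remains to prove Theorem~\ref{thm:duality}. Reversing the polarities of a
term outside its messages is not enough. For instance,
$\sigma=\mu x.\inp(x).\Unit$ expects the message $\sigma$, whereas
$\mu x.\out(x).\Unit$ sends itself. A variable in a message must keep its old
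meaning, while a variable in a continuation must take the dual one. We
therefore work with two environments, one for each meaning.

An \emph{environment} $s$ is a total function from variables to contracts, and
$s[x\mapsto\sigma]$ is $s$ with its value at $x$ changed to $\sigma$. For a
guarded term $\theta$, let $\theta s$ be the contract obtained by replacing
each free occurrence of each variable $x$ with $s(x)$. For a label or base
type $m$, let $ms=m$. Since the values of $s$ are closed, the transition of a
recursion takes the form
\begin{equation}\label{eq:unfold}
  \sigma\ar{\tau}\theta\,(s[x\mapsto\sigma])
  \qquad\text{when }\sigma=(\mu x.\theta)s .
\end{equation}

\begin{defi}[Dual term \cite{BH16a,GTV20}]\label{def:dual}
For a guarded term $\theta$ and an environment $s$, define $\dual(\theta,s)$
by recursion on $\theta$:
\begin{align*}
  \dual(x,s)&=x\\
  \dual(p\langle m_i.\theta_i\rangle_{i\in I},\,s)
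    &=\overline{p}\,\langle (m_is).\dual(\theta_i,s)\rangle_{i\in I}\\
  \dual(\mu x.\theta,\,s)
    &=\mu x.\dual(\theta,\,s[x\mapsto(\mu x.\theta)s]).
\end{align*}
\end{defi}

\noindent
The messages of $\dual(\theta,s)$ are closed and guarded, and outside messages
its binders, variables and nodes are arranged as in $\theta$. So it is
guarded, and $\dual(\theta,s)\,t$ is a contract for every environment $t$.

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Let $\D$ be the least relation on contracts closed under the rule
\begin{equation}\label{eq:rule}
  \frac{s(x)\D t(x)\quad\text{for every }x\in\fv(\theta)}
       {\theta s\;\D\;\dual(\theta,s)\,t}
\end{equation}
where $s$ and $t$ are environments, $\theta$ is a guarded term other than a
variable, and $\fv(\theta)$ is its set of free variables. We may use the rule
when $\theta$ is a variable too, since its conclusion is then its premise.
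When $\theta$ is a contract the rule has no premises, so $\D$ relates every
contract to some contract.

Suppose $\sigma\D\rho$. Because $\D$ is least, this is the conclusion of an
instance of \eqref{eq:rule} whose premises hold. So $\sigma=\theta s$ and
$\rho=\dual(\theta,s)\,t$, where $\theta$ is a recursion or a node.
\begin{itemize}
\item Let $\theta=\mu x.\theta'$. Put $s'=s[x\mapsto\sigma]$ and
  $t'=t[x\mapsto\rho]$. Then $\rho=(\mu x.\dual(\theta',s'))\,t$, and two uses
  of \eqref{eq:unfold} give the one-step unfoldings
  \[
    \sigma\ar{\tau}\theta's'
    \qquad\text{and}\qquad
    \rho\ar{\tau}\dual(\theta',s')\,t' .
  \]
  The values of $s'$ and $t'$ are related by $\D$ at $x$, because
  $\sigma\D\rho$. They are related at the other free variables of $\theta'$ by
  the premises. So \eqref{eq:rule} relates the two one-step unfoldings.

\item Let $\theta=p\langle m_i.\theta_i\rangle_{i\in I}$. Each $m_is$ is
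  closed and so is unaffected by $t$. Hence
  \[
    \sigma=p\,\langle (m_is).(\theta_is)\rangle_{i\in I}
    \qquad\text{and}\qquad
    \rho=\overline{p}\,\langle (m_is).(\dual(\theta_i,s)\,t)\rangle_{i\in I}.
  \]
  The polarities are opposite and the messages are identical. Corresponding
  continuations are related by \eqref{eq:rule}, since
  $\fv(\theta_i)\subseteq\fv(\theta)$.
\end{itemize}
Applying the first case once for each leading recursion of $\sigma$ yields
$\unf(\sigma)\D\unf(\rho)$. The second case, applied to this pair, gives the
three conditions of Definition~\ref{def:duality}.
\end{proof}

\begin{exa}
Let $\sigma=\mu x.\mu y.\inp(y).x$, the contract used in \cite{BH16a} to
refute an earlier definition of complement. Put $\sigma'=\mu y.\inp(y).\sigma$.
For any $s$, the term $\dual(\sigma,s)$ is
$\rho=\mu x.\mu y.\out(\sigma').x$. Then $\unf(\sigma)=\inp(\sigma').\sigma$
and $\unf(\rho)=\out(\sigma').\rho$, so the two contracts exchange $\sigma'$
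forever, for any reflexive $\B$.
\end{exa}

\section{Conclusion}\label{sec:conclusion}

We have proved the full-abstraction theorem of \cite{BH16a} from the
definitions, for all closed and guarded types and any preorder on base types.
The two main auxiliary results of that paper are recovered on the way, for
every preorder $\B$. Theorem~\ref{thm:characterisation} is the syntactic
characterisation of $\pleq$, and step (b) of its proof shows that every
contract has a compliant peer. The proof also separates the hypotheses on
$\B$: transitivity is used only in step (a), and reflexivity only in step (b).

\subsection{Related work}

\paragraph{Models of subtyping:}
The statement of Theorem~\ref{thm:main}, and the plan of first characterising
$\pleq$ for a fixed preorder $\B$, are due to Bernardi and Hennessy
\cite{BH14,BH16a}. They credit Padovani \cite{Pad11} with the technique of
parametrising interaction and then taking a fixed point. For first-order
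types, models appear in \cite{BdL10,BH16b}.

The closest precedent for Theorem~\ref{thm:characterisation} is the work of
Barbanera and de'Liguoro \cite{BdL10,BdL15}, in which the dual of a behaviour
is the least of its partners. Our equality ${\pleq}={\D}\seq{\cmpl}$ is a form
of that principle. Their higher-order theory is stratified and uses the usual
dual, so it excludes types such as $\mu X.\out[X]\e$. Lange and Yoshida
\cite{LY16}, building on \cite{CDY14}, express the safety of a pair of
first-order types by subtyping and duality; they also use a single notation
for both directions of choice. Signed simulations are our way of obtaining
this link for an arbitrary preorder on messages, without first developing the
properties of subtyping.

\paragraph{Duality:}
The failure of the usual dual, and its repair by closing messages, are
explained in \cite{BH16a}; several dualities are compared in \cite{BDGK14}.
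Definition~\ref{def:dual} is the peer-dual of \cite{BH16a} computed in one
pass, as in \cite[Definition~21]{GTV20}. Gay, Thiemann and Vasconcelos prove
that function correct with respect to regular trees. They do so by identifying
it with a variant of the duality of Lindley and Morris \cite{LM16}, which
extends the syntax with negative variables
\cite[Propositions~36 and~37]{GTV20}. They do not treat compliance or full
abstraction.

What we add is the direct verification through rule \eqref{eq:rule}. Relating
terms under related environments is a familiar pattern from logical relations.
Here it replaces both the commutation lemmas of \cite{BH16a} and the extended
syntax of \cite{LM16,GTV20}, because we never have to show that the unfolding
of a dual \emph{equals} the dual of the unfolding.

\paragraph{Types as trees:}
When types are taken to be regular trees, as in \cite{CDGP09}, the dual has an
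immediate corecursive definition. To use it for Theorem~\ref{thm:main} one
must still show that terms denote regular trees, and that the dual tree is
denoted by a term. Theorem~\ref{thm:characterisation} needs further care,
since an arbitrary preorder $\B$ may distinguish two messages that denote the
same tree. Section~\ref{sec:complements} produces a finite term with identical
messages directly.

\appendix
\section{Standard definitions}\label{app:defs}

We state the conventions for contract terms; those for type terms are the
same.

\paragraph{Guardedness:}
The only binder is $\mu x$, and its scope includes messages. A term is
\emph{guarded} if it has no subterm $\mu x_1.\cdots\mu x_n.x_1$ with $n\ge1$.
In other words, a node lies between each bound occurrence of a variable and
its binder. For example, $\mu x.\out(x).\Unit$ is guarded.

\paragraph{Substitution:}
We write $\theta\{\sigma/x\}$ for $\theta$ with the free occurrences of $x$
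replaced by $\sigma$. Only closed terms are ever substituted, so no variable
is captured and no binder is renamed. Substituting contracts into a guarded
term gives a guarded term. Indeed, each bound occurrence in the result comes,
together with the path to its binder, from the original term or from one of
the contracts. A contract that has been substituted is unchanged by later
substitutions, which is the content of \eqref{eq:unfold}.

\paragraph{Unfolding:}
A contract has the form $\mu x_1.\cdots\mu x_n.\theta$ with $n\ge0$ and
$\theta$ a node, since a variable in that position would be free or unguarded.
If $n>0$, the one-step unfolding
$\mu x.\theta'\mapsto\theta'\{\mu x.\theta'/x\}$ gives a contract with $n-1$
leading recursions. After $n$ steps a contract $\sigma$ thus becomes a node,
which is $\unf(\sigma)$.

\end{document}
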